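\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[height=22cm, width=15.7cm, hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\V}{{\mathcal V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}

\title[Transfer matrices and the Ablowitz--Ladik hierarchy]{The matrix-resolvent
formula for the Ablowitz--Ladik hierarchy: a short proof by transfer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the formula of Cafasso and Yang for the
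logarithmic derivatives of Ablowitz--Ladik tau-functions. It rests on the fact that
a product of $N$ Lax matrices has rank one up to order $N$ in the spectral parameter,
both at zero and at infinity. As a by-product, one explicit rational matrix gives the
first $N$ coefficients of both basic matrix resolvents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Ablowitz--Ladik (AL) hierarchy \cite{AL1,AL2} is the family of flows attached to
an integrable lattice version of the nonlinear Schr\"odinger equation; see \cite{GHMT}
for a systematic account. Toeplitz determinants and unitary matrix integrals are among
its tau-functions \cite{AvM}, and the hierarchy also occurs in the local
Gromov--Witten theory of~$\mathbb P^1$ \cite{Brini}.

The matrix-resolvent method expresses logarithmic derivatives of tau-functions as
cyclic sums of traces. It was developed for the KdV hierarchy in \cite{BDY}, for the
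Toda lattice in \cite{DY,Y}, and for the nonlinear Schr\"odinger hierarchy in
\cite{FY}. Related cyclic formulas appear in \cite{BE,Du,Fu,Zhou}, and a direct proof
for Hermitian matrix models was recently given in \cite{YZZ}. The formula for the AL
hierarchy is the main theorem of Cafasso and Yang \cite{CY}. Our purpose is to give a
simpler proof of that theorem, starting from the definitions.

We follow the conventions of \cite{CY} and identify the signs $\pm$ with $\pm1$. Let
\[
\A=\QQ[\,q_{n+i},\,r_{n+i}\mid i\in\ZZ\,]\,,\qquad
U(\lambda)=\begin{pmatrix}\lambda&r_n\\ \lambda q_n&1\end{pmatrix},
\]
and let $\Lambda$ be the automorphism of $\A$ that raises every index by one. A
derivation of $\A$ is \emph{admissible} if it commutes with $\Lambda$. Operators on
$\A$ act on series coefficientwise and on matrices entrywise. For $N\geq1$, put
\[
M_N(\lambda)=\Lambda^{-1}(U)\,\Lambda^{-2}(U)\cdots\Lambda^{-N}(U)\;\cdot\;
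\Lambda^{N-1}(U)\cdots\Lambda(U)\,U\,.
\]
This is the monodromy matrix, based at $n$, of the sites $n-N,\dots,n+N-1$ closed up
into a circle.

\begin{lemma}\label{lemR}
For each $\alpha=\pm$ there is exactly one series
$R_\alpha(\lambda)=\sum_{p\geq0}R_{\alpha,p}\,\lambda^{-\alpha p}$ with coefficients
in $\Mat(2,\A)$ that satisfies
\begin{equation}\label{res}
\Lambda(R_\alpha)\,U=U\,R_\alpha\,,\qquad \tr R_\alpha=1\,,\qquad \det R_\alpha=0
\end{equation}
and has the constant term
\begin{equation}\label{const}
R_{-,0}=\begin{pmatrix}0&r_{n-1}\\0&1\end{pmatrix},\qquad\text{respectively}\qquad
R_{+,0}=\begin{pmatrix}1&0\\q_{n-1}&0\end{pmatrix}.
\end{equation}
Moreover, for every $N\geq1$,
\begin{equation}\label{product}
R_\alpha(\lambda)=\frac{M_N(\lambda)}{\tr M_N(\lambda)}
+\mathcal O\bigl(\lambda^{-\alpha N}\bigr)\,,
\end{equation}
where the quotient is expanded at $\lambda=0$ if $\alpha=-$, and at $\lambda=\infty$
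if $\alpha=+$.
\end{lemma}

The series $R_\pm$ are the \emph{basic matrix resolvents}. With $E_-=\diag(1,0)$ and
$E_+=\diag(0,1)$, the matrices that generate the flows are
\begin{equation}\label{defV}
V_{\beta,p}(\lambda)=\sum_{j=0}^{p}R_{\beta,j}\,\lambda^{\beta(p-j)}
-E_\beta R_{\beta,p}\,,\qquad \beta=\pm\,,\quad p\geq0\,.
\end{equation}

\begin{prop}\label{propD}
For each $\beta=\pm$ and $p\geq0$ there is exactly one admissible derivation
$D_{\beta,p}$ of $\A$ such that
\begin{equation}\label{flow}
D_{\beta,p}\,U=\Lambda(V_{\beta,p})\,U-U\,V_{\beta,p}\,.
\end{equation}
\end{prop}

Equations \eqref{flow} form the abstract AL hierarchy (cf.~\cite{GHMT}). Along these
flows the resolvents obey Lax equations.

\begin{lemma}\label{lemLax}
For all $\alpha,\beta=\pm$ and $p\geq0$ we have
$D_{\beta,p}\,R_\alpha(\lambda)=[V_{\beta,p}(\lambda),R_\alpha(\lambda)]$.
\end{lemma}

\begin{defi}\label{defOmega}
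Put $\rho_{+,+}=\rho_{-,-}=(\lambda-\mu)^{-2}$, $\rho_{+,-}=\lambda^{-2}$ and
$\rho_{-,+}=\mu^{-2}$. The elements $\Omega_{\alpha,p;\beta,p'}$ of $\A$ are the
coefficients in
\begin{equation}\label{two}
\sum_{p,p'\geq0}\frac{\Omega_{\alpha,p;\beta,p'}}{\lambda^{\alpha p+1}\mu^{\beta p'+1}}
=\alpha\beta\left(
\frac{\tr\bigl(R_\alpha(\lambda)R_\beta(\mu)\bigr)}{(\lambda-\mu)^2}
-\rho_{\alpha,\beta}\right),
\end{equation}
where for $\alpha\neq\beta$ the argument of $R_+$ is taken to be the larger variable.
For $k\geq3$, set
\begin{equation}\label{higher}
\Omega_{\alpha_k,p_k;\dots;\alpha_1,p_1}
=D_{\alpha_k,p_k}\,\Omega_{\alpha_{k-1},p_{k-1};\dots;\alpha_1,p_1}\,.
\end{equation}
\end{defi}

\begin{theorem}[Cafasso--Yang {\cite[Theorem 1]{CY}}]\label{main}
Let $k\geq3$ and $\alpha_1,\dots,\alpha_k\in\{+,-\}$. Then
\begin{equation}\label{mainid}
\sum_{p_1,\dots,p_k\geq0}
\frac{\Omega_{\alpha_1,p_1;\dots;\alpha_k,p_k}}
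{\lambda_1^{\alpha_1p_1+1}\cdots\lambda_k^{\alpha_kp_k+1}}
=-\,\alpha_1\cdots\alpha_k\sum_{\sigma\in S_k/C_k}
\frac{\tr\bigl(R_{\alpha_{\sigma(1)}}(\lambda_{\sigma(1)})\cdots
R_{\alpha_{\sigma(k)}}(\lambda_{\sigma(k)})\bigr)}
{\prod_{j=1}^k(\lambda_{\sigma(j)}-\lambda_{\sigma(j+1)})}\,.
\end{equation}
Here $\sigma$ runs over the cyclic orderings of $1,\dots,k$, and
$\sigma(k+1)=\sigma(1)$.
\end{theorem}

The identity holds in the field of fractions of
$\A[[\lambda_1^{-\alpha_1},\dots,\lambda_k^{-\alpha_k}]]$, so it does not depend on a
choice of expansion for the denominators. Its meaning for tau-functions is as follows.
If $\tau(n,\mathbf s)$ is the tau-function of a solution in the sense of \cite{CY},
its second logarithmic derivatives are by definition the
$\Omega_{\alpha,p;\beta,p'}$, evaluated on the solution at the site $n+1$.
Evaluating \eqref{mainid} in the same way therefore gives all the higher ones.

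In \cite{CY}, most of the work behind Theorem~\ref{main} lies in the two lemmas.
Existence and uniqueness of $R_\pm$ come from two overdetermined systems of five
scalar equations, whose compatibility has to be verified. The Lax equations are
obtained, for each of the four pairs of signs, by showing that an inhomogeneous linear
system in two spectral parameters has at most one solution, and then checking a
candidate. (For the Toda lattice, these steps are described in more detail in
\cite[Lemma~3 and Proposition~2]{Y}.) We need none of these verifications. Existence,
uniqueness and the Lax equations all follow from one observation about matrices of
rank one, Lemma~\ref{lemKey} below, and no equation for an individual entry of
$R_\pm$ is used. The theorem then follows from a single computation, valid for all
signs and starting directly from \eqref{two}. Neither the commutativity of the flows
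nor the tau-structure identities enter the proof; the symmetry of the $\Omega$'s is a
consequence of it.

Apart from \eqref{product}, the statements above are all in \cite{CY}, and several of
our tools have a history. The monodromy matrix divided by its trace generates the Lax
pairs of a periodic lattice in the $r$-matrix formalism; see \cite{FT}, and \cite{CC}
for the AL chain. The degeneration of long products of $2\times2$ matrices underlies
the convergence of continued fractions and of Schur's algorithm \cite{Schur}.
Rank-one projectors are used in cyclic formulas in \cite{BE,Du,Y}. The final
induction, in which a loop operator inserts a point into a cycle, is the argument of
\cite{BDY} (cf.~also \cite{BE}), which \cite{CY} follows as well. What is new here, to
our knowledge, is the derivation of Lemmas \ref{lemR} and~\ref{lemLax} from
Lemma~\ref{lemKey}. No result from the literature is assumed.

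Section~\ref{secR} contains the proofs of Lemma~\ref{lemR}, Proposition~\ref{propD}
and Lemma~\ref{lemLax}. Theorem~\ref{main} is deduced in Section~\ref{secMain}.

\section{Transfer matrices and matrix resolvents}\label{secR}

Fix a sign $\alpha$ and put $t=\lambda^{-\alpha}$. We rescale the Lax matrix so that
it is polynomial in $t$:
\[
U_0=U=\begin{pmatrix}t&r_n\\ tq_n&1\end{pmatrix}\ \text{ if }\alpha=-\,,\qquad
U_0=\lambda^{-1}U=\begin{pmatrix}1&tr_n\\ q_n&t\end{pmatrix}\ \text{ if }\alpha=+\,.
\]
Replacing $U$ by $U_0$ does not affect \eqref{res}, \eqref{product} or \eqref{flow}.
Let $U_j=\Lambda^j(U_0)$, and for $N\geq1$ introduce the transfer matrices
\[
A_N=U_{-1}U_{-2}\cdots U_{-N}\,,\qquad B_N=U_{N-1}\cdots U_1U_0\,.
\]
Since $t$ divides $\det U_j$, both $\det A_N$ and $\det B_N$ are divisible by $t^N$.
At $t=0$ we have $U_iU_j=U_i$, so any product of the $U_j$ has the same constant term
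as its leftmost factor. Hence $A_N$ and $B_N$ each have a diagonal entry that is
invertible in $\A[[t]]$, and the constant term of $A_NB_N$ is the matrix
$R_{\alpha,0}$ in \eqref{const}. In particular, $m_N=\tr(A_NB_N)$ is invertible in
$\A[[t]]$. Define
\[
P_N=\frac{A_NB_N}{m_N}=\frac{M_N}{\tr M_N}\,,\qquad
\M_N=\bigl\{A_NYB_N\bigm| Y\in\Mat(2,\A[[t]])\bigr\}\,.
\]
The set $\M_N$ is an $\A[[t]]$-module that contains $P_N$ and $\M_{N+1}$. Throughout
this section, $\equiv$ denotes congruence modulo $t^N$.

\begin{lemma}\label{lemKey}
Every $X\in\M_N$ satisfies $X\equiv\tr(X)\,P_N$.
\end{lemma}

\begin{proof}
Over any commutative ring, a $2\times2$ matrix $Z$ with $\det Z=0$ and an invertible
entry $Z_{ii}$ is a column times a row, because $Z_{jl}=Z_{ji}Z_{ii}^{-1}Z_{il}$.
Thus $A_N\equiv uu'$ and $B_N\equiv vv'$ with columns $u,v$ and rows $u',v'$, and
\[
A_NYB_N\equiv(u'Yv)\;uv'\,.
\]
So, modulo $t^N$, both $X$ and $P_N$ are scalar multiples of $uv'$. It follows that
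$\tr(P_N)\,X\equiv\tr(X)\,P_N$, and $\tr P_N=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemR}]
\emph{Existence.} Lemma~\ref{lemKey} gives $P_{N+1}\equiv P_N$, so there is a matrix
$R\in\Mat(2,\A[[t]])$ with $R\equiv P_N$ for every $N$. It has trace $1$, determinant
$0$ and the required constant term, and it satisfies \eqref{product}. To obtain the
first equation in \eqref{res}, let $Z=A_N\,\Lambda(B_{N+1}/m_{N+1})$. Then
\[
U_0Z=\Lambda(P_{N+1})\equiv\Lambda(R)\,,\qquad
ZU_0=\frac{A_NB_{N+2}}{\Lambda(m_{N+1})}\in\M_N\,.
\]
As $\tr(ZU_0)=\tr(U_0Z)=1$, Lemma~\ref{lemKey} gives $ZU_0\equiv R$. Therefore
$\Lambda(R)U_0\equiv U_0ZU_0\equiv U_0R$ for every $N$, that is,
$\Lambda(R)U_0=U_0R$.

\emph{Uniqueness.} Let $R$ be any solution of \eqref{res}--\eqref{const}. Iterating
the first equation in \eqref{res}, we get $RA_N=A_N\Lambda^{-N}(R)$ and
$B_NR=\Lambda^N(R)B_N$, so $RP_NR\in\M_N$. Now $R$ has zero determinant and an
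invertible diagonal entry, so it is a column times a row. Hence
$RP_NR=\tr(P_NR)\,R$. The factor $\tr(P_NR)$ is invertible, since its constant term is
$\tr(R_{\alpha,0}^2)=1$. Consequently
\begin{equation}\label{member}
R\in\M_N\qquad\text{for every }N\geq1\,.
\end{equation}
By Lemma~\ref{lemKey}, $R\equiv P_N$ for every $N$, and this determines $R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propD}]
We work over $\A[\lambda^{\pm1}]((\mu^{-\beta}))$ with the series
$\V_\beta(\lambda,\mu)=\sum_{p\geq0}V_{\beta,p}(\lambda)\,\mu^{-\beta p-1}$. Summing a
geometric series in \eqref{defV} and using $E_-=1-E_+$, we find
\begin{equation}\label{genV}
\V_\beta(\lambda,\mu)
=\frac1\mu\left(\frac1{1-(\lambda/\mu)^{\beta}}-E_\beta\right)R_\beta(\mu)
=\beta\left(\frac1{\mu-\lambda}-\frac{E_+}{\mu}\right)R_\beta(\mu)\,.
\end{equation}
Let $J=\diag(1,\lambda/\mu)$, so that
$\V_\beta=\beta JR_\beta(\mu)/(\mu-\lambda)$ and
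$U(\lambda)=(\lambda/\mu)\,U(\mu)J^{-1}$. By \eqref{res}, the matrix
$T=U(\mu)R_\beta(\mu)$ also equals $\Lambda(R_\beta(\mu))\,U(\mu)$. Hence
\[
\Lambda(\V_\beta)\,U(\lambda)-U(\lambda)\,\V_\beta
=\frac{\beta\lambda}{\mu(\mu-\lambda)}\bigl(JTJ^{-1}-T\bigr)
=\beta\begin{pmatrix}0&T_{12}/\mu\\ -\lambda T_{21}/\mu^2&0\end{pmatrix}.
\]
Since $T$ does not involve $\lambda$, the right-hand side of \eqref{flow} has the form
$\bigl(\begin{smallmatrix}0&f\\ \lambda g&0\end{smallmatrix}\bigr)$ with $f,g\in\A$.
So \eqref{flow} says that $D_{\beta,p}\,r_n=f$ and $D_{\beta,p}\,q_n=g$, and exactly
one admissible derivation has these values.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemLax}]
Write $D=D_{\beta,p}$, $V_j=\Lambda^j(V_{\beta,p})$ and $R=R_\alpha$. By
\eqref{flow} and admissibility, $DU_j=V_{j+1}U_j-U_jV_j$. The Leibniz rule therefore
telescopes:
\[
DA_N=V_0A_N-A_NV_{-N}\,,\qquad DB_N=V_NB_N-B_NV_0\,.
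\]
By \eqref{member} we may write $R=A_NYB_N$, and then
\[
DR-[V_0,R]=A_N\bigl(DY-V_{-N}Y+YV_N\bigr)B_N\,.
\]
Each $t^pV_j$ is polynomial in $t$, so $t^p\bigl(DR-[V_0,R]\bigr)$ lies in $\M_N$ for
every $N$. Its trace is zero, because $\tr R=1$. By Lemma~\ref{lemKey} it is divisible
by every power of $t$, hence it vanishes.
\end{proof}

As an illustration, take $\alpha=-$ and $N=2$. The second column of $A_2$ and the
second row of $B_2$ give
\[
R_-(\lambda)=\frac1{1+xy}\begin{pmatrix}xy&x\\ y&1\end{pmatrix}+\mathcal O(\lambda^2)\,,
\qquad x=r_{n-1}+\lambda\,r_{n-2}(1-q_{n-1}r_{n-1})\,,\quad y=\lambda\,q_n\,,
\]
in agreement with the expansion listed in \cite[Section~1]{CY}.

\section{From the Lax equations to the cyclic formula}\label{secMain}

We first check that Definition~\ref{defOmega} makes sense. Two $2\times2$ matrices
$X,Y$ of trace $1$ and determinant $0$ satisfy $\tr(XY)-1=\det(X-Y)$. For
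$\alpha=\beta$, the right-hand side of \eqref{two} is therefore the determinant of
$(R_\alpha(\lambda)-R_\alpha(\mu))/(\lambda-\mu)$. It lies in $\A[[\lambda,\mu]]$ if
$\alpha=-$, and in $\lambda^{-2}\mu^{-2}\A[[\lambda^{-1},\mu^{-1}]]$ if $\alpha=+$.
For $(\alpha,\beta)=(+,-)$, the right-hand side lies in
$\lambda^{-2}\A[[\lambda^{-1},\mu]]$, because $(\lambda-\mu)^{-2}$ does. The case
$(-,+)$ is symmetric.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix signs $\alpha_1,\alpha_2,\dots$ and abbreviate $R_i=R_{\alpha_i}(\lambda_i)$. We
compute in the ring of iterated Laurent series
$\K_k=\A((\lambda_1^{-\alpha_1}))\cdots((\lambda_k^{-\alpha_k}))$. It contains
$\A[[\lambda_1^{-\alpha_1},\dots,\lambda_k^{-\alpha_k}]]$, and the differences
$\lambda_i-\lambda_j$, $i\neq j$, are invertible in it. For distinct indices
$i_1,\dots,i_k$, put
\[
w(i_1,\dots,i_k)=\frac{\tr(R_{i_1}\cdots R_{i_k})}
{(\lambda_{i_1}-\lambda_{i_2})\cdots(\lambda_{i_{k-1}}-\lambda_{i_k})
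(\lambda_{i_k}-\lambda_{i_1})}\,.
\]
Let $W_k$ be the sum of $w$ over the cyclic orderings of $1,\dots,k$, and let
\[
F_k=\sum_{p_1,\dots,p_k\geq0}
\frac{\Omega_{\alpha_k,p_k;\dots;\alpha_1,p_1}}
{\lambda_1^{\alpha_1p_1+1}\cdots\lambda_k^{\alpha_kp_k+1}}\,.
\]

Take $k\geq2$, and write $\beta=\alpha_{k+1}$ and $\mu=\lambda_{k+1}$. The loop
operator $\nabla=\sum_{p\geq0}\mu^{-\beta p-1}D_{\beta,p}$ is a derivation from $\K_k$
to $\K_{k+1}$ that kills every series with coefficients in $\QQ$. By \eqref{higher},
$F_{k+1}=\nabla F_k$. By Lemma~\ref{lemLax} and \eqref{genV}, the matrices
$H_i=\V_\beta(\lambda_i,\mu)$ satisfy, for distinct $i,j\leq k$,
\begin{equation}\label{insert}
\nabla R_i=[H_i,R_i]\,,\qquad
\frac{H_j-H_i}{\lambda_i-\lambda_j}
=\frac{\beta\,R_{k+1}}{(\lambda_i-\lambda_{k+1})(\lambda_{k+1}-\lambda_j)}\,.
\end{equation}
The first relation and the cyclicity of the trace give, with $i_{k+1}=i_1$,
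\[
\nabla\tr(R_{i_1}\cdots R_{i_k})
=\sum_{l=1}^k\tr\bigl(R_{i_1}\cdots R_{i_l}\,(H_{i_{l+1}}-H_{i_l})\,
R_{i_{l+1}}\cdots R_{i_k}\bigr)\,,
\]
where the last product is empty for $l=k$. Divide by the denominator of $w$, and apply
the second relation in \eqref{insert} to each term. The result is
\[
\nabla w(i_1,\dots,i_k)=\beta\sum_{l=1}^k w(i_1,\dots,i_l,\,k+1,\,i_{l+1},\dots,i_k)\,.
\]
Every cyclic ordering of $1,\dots,k+1$ arises exactly once by inserting $k+1$ into one
of the $k$ gaps of a cyclic ordering of $1,\dots,k$. Hence
\begin{equation}\label{step}
\nabla W_k=\alpha_{k+1}W_{k+1}\,,\qquad k\geq2\,.
\end{equation}

By \eqref{two}, $F_2$ differs from $-\alpha_1\alpha_2W_2$ by a series with
coefficients in $\QQ$. Thus $F_{k+1}=\nabla F_k$ and \eqref{step} give
$F_k=-\alpha_1\cdots\alpha_kW_k$ for all $k\geq3$. After clearing denominators, this
is an identity of Laurent series that does not refer to the order of the variables.
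The fraction $W_k$ is symmetric in the pairs $(\alpha_i,\lambda_i)$, so relabelling
these pairs in reverse order yields \eqref{mainid}.
\end{proof}

To illustrate the signs, take $(\alpha_1,\alpha_2,\alpha_3)=(-,-,+)$. The coefficient
of $\lambda_1^0\lambda_2^0\lambda_3^{-2}$ in \eqref{mainid}, together with the
expansion at the end of Section~\ref{secR}, gives
\[
\Omega_{-,1;-,1;+,1}=-\tr\bigl([R_{-,0},R_{-,1}]\,R_{+,0}\bigr)
=(1-q_{n-1}r_{n-1})(q_{n-1}r_{n-2}-q_nr_{n-1})\,.
\]
The same polynomial results from differentiating $\Omega_{-,1;+,1}=1-q_{n-1}r_{n-1}$
along the flow $D_{-,1}\,q_n=q_{n+1}(1-q_nr_n)$, $D_{-,1}\,r_n=-r_{n-1}(1-q_nr_n)$.

\end{document}
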